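\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\runin}[1]{\vspace{2mm}\noindent\textbf{\textit{#1.}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\lev}{lev}

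\begin{document}

\title[Walled Brauer algebras by deformation]
{Walled Brauer algebras and Khovanov's arc algebra by deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Brundan and Stroppel that the
walled Brauer algebra $B_{r,s}(\delta)$ is Morita equivalent to a truncation
of Khovanov's arc algebra, with cell modules going to standard modules.
After $\delta$ is deformed to $\delta+t$, Weyl's dimension formula
determines the multiplication up to units, and a rigidity property of the
deformed arc algebra removes the units.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main theorem}

Fix an integer $\delta$. The {\em walled Brauer algebra} $B_{r,s}(\delta)$
of Turaev \cite{T} and Koike \cite{Ko} is the endomorphism algebra of
$V^{\otimes r}\otimes(V^*)^{\otimes s}$, where $V$ is the generating object
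of Deligne's category
$\ul{\operatorname{Re}}\!\operatorname{p}(GL_\delta)$ over $\C$.
Cox and De Visscher \cite{CD} computed its decomposition numbers, which
turned out to be those of an infinite version $K(\delta)$ of Khovanov's arc
algebra \cite{K1}, \cite{BS1}. Brundan and Stroppel \cite{BS5} accounted for
this by a Morita equivalence. The purpose of this article is to deduce their
theorem directly from the definitions of the two algebras and the classical
representation theory of $GL_N$.

The statement uses the dictionary of \cite{CD}, \cite{BS5}. Let $\La$ be the
set of bipartitions $\la=(\la^\rL,\la^\rR)$, let $\varnothing$ be the empty
one, and call $|\la|:=|\la^\rL|+|\la^\rR|$ the {\em size} of $\la$. Put
\[
I_\up(\la):=\{\la^\rL_j+1-j\mid j\geq1\},\qquad
I_\down(\la):=\{j-\delta-\la^\rR_j\mid j\geq1\}.
\]
On a number line with vertices $\Z$, place an {\em $\up$-particle} at each
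element of $I_\up(\la)$ and a {\em $\down$-particle} at each element of
$I_\down(\la)$. Label a vertex $\circ$ if it is empty, $\times$ if it holds
two particles, and by the kind of its particle otherwise. Vertices labelled
$\up$ or $\down$ will be called {\em single}. We identify $\la$ with this
labelled line, and also call it a {\em weight}. Set
\[
\La_{r,s}:=\{\la\in\La\mid r-|\la^\rL|=s-|\la^\rR|\geq0\}.
\]
Let $\dot\La_{r,s}$ be the same set, with $\varnothing$ removed if
$\delta=0$ and $r=s>0$.

The algebra $B_{r,s}(\delta)$ has cell modules $C_{r,s}(\la)$ for
$\la\in\La_{r,s}$, and these have irreducible heads $D_{r,s}(\la)$ for
$\la\in\dot\La_{r,s}$; see \cite{CDDM}. The algebra $K(\delta)$ has
idempotents $e_\la$ and standard modules $V(\la)$ with one-dimensional heads
$L(\la)$, for all $\la\in\La$. The definitions of $V(\la)$ and
$C_{r,s}(\la)$ are recalled in \S\ref{sarc} and \S\ref{smain}.

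\begin{Theorem}[{\cite[Theorem 1.1]{BS5}}]\label{main}
Let $e_{r,s}:=\sum_{\la\in\dot\La_{r,s}}e_\la$. The algebras
$B_{r,s}(\delta)$ and $K_{r,s}(\delta):=e_{r,s}K(\delta)e_{r,s}$ are Morita
equivalent, by an equivalence taking $C_{r,s}(\la)$ to $e_{r,s}V(\la)$ for
every $\la\in\La_{r,s}$, and $D_{r,s}(\la)$ to $e_{r,s}L(\la)$ for every
$\la\in\dot\La_{r,s}$.
\end{Theorem}

The original proof passes through Schur--Weyl duality for $GL(m|n)$ and the
description of its blocks in \cite{BS4}, which rests in turn on
\cite{BS1}, \cite{BS2}, \cite{BS3}. A second approach regards both sides as
tensor product categorifications and applies the uniqueness theorem of Losev
and Webster \cite{LW}. This is carried out by Hirota \cite{H}, using the
Khovanov--Lauda--Rouquier action on arc algebra bimodules from \cite{BS3};
see also \cite{B}. A further proof, based on an isomorphism between
generalised cyclotomic quotients of Heisenberg and Kac--Moody categories, is
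announced in the introduction of \cite{BSW}.

The proof below needs none of this machinery, nor the decomposition numbers
of \cite{CD}. From the theory of arc algebras it takes only the
definitions. It has three steps.

First we replace $\delta$ by $\delta+t$ and work over $\C[[t]]$. The category
becomes semisimple when $t$ is inverted. We show that each space of
homomorphisms between indecomposable objects is free of rank one over a ring
of functions on the orientations of a circle diagram (\S\ref{swords}).
Second, composition is a sequence of counits of adjunctions, one for each
surgery in the definition of $K(\delta)$. By counting powers of $t$ we see
that each counit is the deformed surgery map times a unit (\S\ref{smain}).
Third, these units form a $2$-cocycle, and every such cocycle is a coboundary
(Theorem~\ref{rigid}). Thus the units are never computed, and neither is the
action of a crossing.

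The same argument gives the equivalence between Deligne's category and
projective $K(\delta)$-modules that was conjectured in \cite{BS5} and is
proved in \cite{H}; see Corollary~\ref{deligne}. We do not treat the other
results of \cite{BS5}, such as the explicit graded walled Brauer algebras.

Several ingredients are borrowed. Lifting Deligne's categories to $\C[[t]]$
is due to Comes and Ostrik \cite{CO} and Comes and Wilson \cite{CW}, and
Lemma~\ref{indec} is essentially from \cite{CW}. Translation functors and
their pictures are as in \cite{BS2}, \cite{CD}, \cite{BS5}. The relation
$x^2=t^2$ and the use of orientations to diagonalise it are Lee's \cite{L};
for orientations as torus fixed points see \cite{SW}, and for related
deformations see \cite{BLPPW}. Lemma~\ref{deloop} is a form of Bar-Natan's
delooping \cite{BN}. Theorem~\ref{rigid} was suggested by the
Mayer--Vietoris argument in \cite{K2}.

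\section{Translation functors in the deformed category}\label{sdel}

In this section we collect what is needed on the walled Brauer side. Let
$R:=\C[[t]]$ and $Q:=\C((t))$, and write $\val$ for the $t$-adic valuation.

\runin{The deformed category}
Take the $R$-linear category whose objects are the tensor products of copies
of $V$ and $V^*$, and whose morphism spaces have the oriented Brauer diagrams
as bases, a closed loop being equal to $\delta+t$. Let $\cD$ be its additive
Karoubi envelope. Writing $T_{r,s}:=V^{\otimes r}\otimes(V^*)^{\otimes s}$,
we have $\End(T_{r,s})/t=B_{r,s}(\delta)$. Morphism spaces in $\cD$ are free
of finite rank over the complete local ring $R$, so $\cD$ is a Krull--Schmidt
category. Reflection of Brauer diagrams is an $R$-linear involution
$f\mapsto f^\dagger$ which reverses composition and preserves tensor
products.

Let $\cD_Q$ be the corresponding category over $Q$, and $M\mapsto M_Q$ the
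base change. We use the following standard facts about the generic case; see
\cite[\S10]{D} and \cite[\S\S4, 5, 7]{CW}.
\begin{itemize}
\item[(G1)] $\cD_Q$ is split semisimple, with simple objects $X_\al$ for
$\al\in\La$. Those occurring in $T_{r,s}$ are the $X_\al$ with
$\al\in\La_{r,s}$. If $(|\al^\rL|,|\al^\rR|)=(r,s)$, then diagrams with a
horizontal strand act as zero on $\Hom(X_\al,T_{r,s})$, and
$\Sigma_r\times\Sigma_s$ acts as on the Specht module
$S(\al):=S(\al^\rL)\boxtimes S(\al^\rR)$.
\item[(G2)] $X_\al\otimes V$ is the sum of the $X_\be$, each once, with
$\be$ obtained by adding a box to $\al^\rL$ or removing one from $\al^\rR$.
In other words, one particle moves one step to the right, onto a vertex with
no particle of its kind. For $V^*$ the particle moves to the left.
\item[(G3)] $X_\al$ is defined over $\C(t)$. For a large integer $N$, it
specialises at $\delta+t=N$ to the irreducible $GL_N$-module of highest
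weight $(\al^\rL_1,\al^\rL_2,\dots,0,\dots,-\al^\rR_2,-\al^\rR_1)$. On any
fixed space of Brauer diagrams, this specialisation is faithful for large
$N$.
\end{itemize}

\begin{Lemma}\label{jm}
The functors $?\otimes V$ and $?\otimes V^*$ on $\cD$ have natural
endomorphisms $y=y^\dagger$ with the following property. On the summand in
{\rm (G2)} given by a move between the vertices $i$ and $i+1$, the
eigenvalue of $y$ is $i$ if an $\up$-particle moves, and $i-t$ if a
$\down$-particle moves.
\end{Lemma}

\begin{proof}
Put $N:=\delta+t$. On a tensor product $M$ of $m$ factors, let $\omega_M$ be
$mN/2$, plus the transpositions of all pairs of equal factors, minus the
contractions (evaluation followed by coevaluation) of all pairs of dual
factors. This specialises to the Casimir operator
$\frac12\sum e_{ab}e_{ba}$ of $GL_N$. By (G3) it is natural in $M$, and it
acts on $X_\al$ by $\sum(c+N/2)$, where $c$ runs over the contents of the
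boxes of $\al^\rL$ and $\al^\rR$. Define $y$ to be
\[
\omega_{M\otimes V}-\omega_M\otimes1-N/2
\qquad\text{and}\qquad
\omega_M\otimes1-\omega_{M\otimes V^*}-N/2
\]
in the two cases. A move between $i$ and $i+1$ adds or removes a box of
content $i$ in $\al^\rL$, or a box of content $-i-\delta$ in $\al^\rR$. This
gives the eigenvalues.
\end{proof}

Let $\rk\al$ be the number of $\times$'s in $\al$ minus the number in
$\varnothing$.

\begin{Lemma}\label{weyl}
The categorical dimension of $X_\al$ has valuation $\rk\al$.
\end{Lemma}

\begin{proof}
Fix $\ell\gg0$ and again put $N=\delta+t$. Let $a_j:=\al^\rL_j+1-j$ and
$b_k:=k-N-\al^\rR_k$, and let $a^0_j,b^0_k$ be the same numbers for
$\varnothing$. By (G3) and Weyl's dimension formula, $\dim X_\al$ is a
non-zero rational multiple of
\[
\prod_c(N-\ell+c)\prod_{j,k\leq\ell}\frac{a_j-b_k}{a^0_j-b^0_k},
\]
with $c$ running over contents as before. The first product is a unit of
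$R$. The difference $a_j-b_k$ is $t$ if the $j$th $\up$-particle and the
$k$th $\down$-particle share a vertex, and is a unit otherwise.
\end{proof}

\runin{Indecomposable objects}
Given $\la\in\La$, put $(r,s):=(|\la^\rL|,|\la^\rR|)$ and
$B:=\End(T_{r,s})$. The diagrams with a horizontal strand span an ideal $J$,
and $B/J=R[\Sigma_r\times\Sigma_s]$. Choose a primitive idempotent
$\pi_\la\in B$ whose image in $B/J$ generates the left ideal $S(\la)$, and
let $P_\la$ be the image of $\pi_\la$ in $\cD$. By (G1), $(P_\la)_Q$ is the
sum of $X_\la$ and some $X_\al$ of smaller size.

\begin{Lemma}\label{indec}
The indecomposable summands of $T_{r,s}$ are the $P_\la$ with
$\la\in\dot\La_{r,s}$. Moreover, two objects of $\cD$ which become isomorphic
in $\cD_Q$ are isomorphic.
\end{Lemma}

\begin{proof}
A primitive idempotent of $\End(T_{r,s})$ outside $J$ is conjugate to some
$\pi_\la$. One inside $J$ is a sum of morphisms factoring through
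$T_{r-1,s-1}$. Its image has a local endomorphism ring, so is a summand of
$T_{r-1,s-1}$. By induction, every indecomposable summand of $T_{r,s}$ is a
$P_\la$ with $\la\in\La_{r,s}$. The classes of the $(P_\la)_Q$ are linearly
independent by triangularity, and the last assertion follows.

Conversely, the zigzag identity makes $T_{r-1,s-1}$ a summand of $T_{r,s}$
whenever $r,s\geq1$ and $(r,s)\neq(1,1)$. It remains to consider
$P_\varnothing=\one$. This is a summand of $T_{1,1}$ if $\delta\neq0$. If
$\delta=0$ and $r>0$, then it is not a summand of $T_{r,r}$, since every
composite $\one\to T_{r,r}\to\one$ is divisible by $t$.
\end{proof}

\runin{Words, paths and degrees}
For distinct $i\in\Z$ the polynomials $(y-i)(y-i+t)$ are coprime in $R[y]$.
So Lemma~\ref{jm} gives functorial decompositions
\[
M\otimes V=\bigoplus_{i\in\Z}ME_i,\qquad
M\otimes V^*=\bigoplus_{i\in\Z}MF_i
\]
in $\cD$. We write these functors on the right. The functor $E_i$ moves a
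particle from $i$ to $i+1$, and $F_i$ moves one back. Set $E_i^*:=F_i$ and
$F_i^*:=E_i$. A {\em word} $w=G_1\cdots G_m$ in these letters denotes both a
functor and its value on $\one$, and we put $w^*:=G_m^*\cdots G_1^*$.

A {\em path of type $w$} is a sequence of weights starting at $\varnothing$
whose steps are moves prescribed by the letters of $w$. By (G2) we have
$w_Q=\bigoplus_pX_p$, summed over these paths, where $X_p\cong X_\al$ if $p$
ends at $\al$. The projections onto $w$ and onto $X_p$ are polynomials in the
operators $y$, so they are fixed by $\dagger$. Hence $\dagger$ is defined on
morphisms between words and on their {\em components} $X_p\to X_q$. For a
non-zero $f:X_p\to X_q$, the composite $f^\dagger f$ is a non-zero scalar, and
we define
\[
\deg f:=\val(f^\dagger f).
\]
Degrees add under composition. They are unchanged by $\dagger$, and on
passing from $f$ to the components of $fG$ for a letter $G$. Also
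$\deg(af)=\deg f+2\val a$ for $a\in Q^\times$.

The coevaluations $X_\al\to X_\al\otimes V\otimes V^*$ and
$X_\al\to X_\al\otimes V^*\otimes V$ can have components only along round
trips $\al,\be,\al$. Both steps of a round trip use the same $i$. Therefore
the duality of $V$ and $V^*$ restricts to an adjunction between $w$ and $w^*$,
with unit $\eta_w:M\to Mww^*$ and counit $\eta_{w^*}^\dagger:Mw^*w\to M$.

The non-zero components of $\eta_w$ are those which follow a sequence of
moves of type $w$, say from $\al$ to $\be$, and then retrace it. Such a
component $f$ satisfies
\begin{equation}\label{unit}
f^\dagger f=\dim X_\be/\dim X_\al,\qquad \deg f=\rk\be-\rk\al.
\end{equation}
Indeed, for one letter $f^\dagger f$ is the partial trace of the projection
onto $X_\be$. The general case follows by composing, and the degree is given
by Lemma~\ref{weyl}.

\section{A rigid deformation of the arc algebra}\label{sarc}

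This section is purely combinatorial. We recall $K(\delta)$, deform it over
$R$, and prove that the deformation admits no non-trivial twists by units.

\runin{Cups and levels}
A {\em block} is the set of weights with $\circ$'s and $\times$'s in given
positions. Its members differ by exchanging labels $\down$ and $\up$.
Exchanging a $\down$ with an $\up$ lying $d$ vertices to its right removes $d$
boxes from each of the two partitions.

The {\em cup diagram} $\ul\la$ is formed by repeatedly joining a $\down$ to an
$\up$ on its right by a cup, whenever no unjoined single vertex lies between
them. Rays are then drawn downwards from the remaining single vertices, whose
labels read $\cdots\up\up\down\down\cdots$. Let $\df\la$ be the number of
cups, and $\ol\la$ the mirror image of $\ul\la$. Let $\Om_\la$ be the set of
weights obtained from $\la$ by exchanging the two labels on some of its cups.
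Every member of $\Om_\la$ other than $\la$ has smaller size than $\la$. Write
$\Om_{\la\mu}:=\Om_\la\cap\Om_\mu$, and similarly for more indices.

For a single vertex $j$ of $\al$, define
\begin{equation}\label{level}
\begin{gathered}
\lev_j(\al):=\#\{i\in I_\down(\al)\mid i<j\}+\#\{i\in I_\up(\al)\mid i>j\},\\
x_j(\al):=(-1)^{\lev_j(\al)}t.
\end{gathered}
\end{equation}
Picture a walk from left to right which rises by one at each $\down$ and falls
by one at each $\up$. The {\em level} $\lev_j(\al)$ is the lower of its two
heights next to $j$. So the vertices of a given level are labelled $\down$ and
$\up$ alternately, and $\ul\al$ joins each $\down$ to the next vertex of its
level, if there is one. More generally, in any cup or cap diagram oriented by
$\al$, the two ends of a cup or cap have the same level. Within a block,
$x_j(\al)$ depends only on the label at $j$, and changes sign with that label.

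\runin{Rings of functions}
By an {\em arc diagram} we mean a crossingless picture such as
$\ul\la\ol\mu$, possibly with several number lines. It consists of circles and
lines, and the ends of the lines carry fixed labels
$\cdots\up\up\down\down\cdots$, both at the bottom and at the top. A line is
{\em propagating} if it joins the bottom to the top. Let $\Om(D)$ be the set
of orientations of an arc diagram $D$ which agree with the fixed labels. For
instance $\Om(\ul\la\ol\mu)=\Om_{\la\mu}$. When $\Om(D)$ is non-empty, put
\[
n(D):=\#\{\text{circles}\}-\tfrac12\#\{\text{non-propagating lines}\}.
\]

The functions $x_j$ at the vertices of a component $C$ of $D$ all agree, and
so define one function $x_C$ on $\Om(D)$. It is constant if $C$ is a line. The
$x_C$ for the circles identify a non-empty $\Om(D)$ with a cube
$\{\pm t\}^c$. Thus the $R$-algebra of functions generated by the $x_j$ is
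\[
A(D)=R[x_1,\dots,x_c]/(x_1^2-t^2,\dots,x_c^2-t^2),
\]
where we have numbered the circles $1,\dots,c$. We write $A_{\la\mu}$ and
$A_{\la\mu\nu}$ for the $R$-algebras of functions generated by the $x_j$ on
$\Om_{\la\mu}$ and $\Om_{\la\mu\nu}$. In any of these rings, all the values of
a function are congruent modulo $t$. Hence {\em a function with one unit value
is a unit}, its inverse being a polynomial in the function.

\begin{Lemma}\label{divide}
Let $m\leq c$ and $z_1,\dots,z_m\in\{t,-t,x_{m+1},\dots,x_c\}$. If $a\in A(D)$
vanishes outside the set where $x_1=z_1,\dots,x_m=z_m$, then $a$ is divisible
in $A(D)$ by $(x_1+z_1)\cdots(x_m+z_m)$.
\end{Lemma}

\begin{proof}
Write $a=a'+a''(x_1+z_1)$ with $a',a''$ not involving $x_1$. Setting
$x_1=-z_1$ gives $a'=0$. Now apply induction to $a''$.
\end{proof}

\runin{The arc algebra}
The algebra $K(\delta)$ has a basis of oriented diagrams $\ul\la\al\ol\mu$,
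one for each $\la,\mu\in\La$ and $\al\in\Om_{\la\mu}$, and
$e_\la=\ul\la\la\ol\la$. The product of $\ul\la\al\ol\mu$ and
$\ul{\mu'}\be\ol\nu$ is zero unless $\mu=\mu'$. In that case, place the second
diagram above the first and join the rays of $\ol\mu$ to those of $\ul\mu$,
obtaining an arc diagram $D_0$. Then replace each cap of $\ol\mu$ and its
mirror image by two vertical segments, one pair at a time and outer pairs
before the pairs they enclose. These {\em surgeries} give arc diagrams
$D_1,\dots,D_d$, where $d=\df\mu$ and $D_d$ is $\ul\la\ol\nu$.

Write $\mathsf1$ for an anticlockwise circle, $\mathsf x$ for a clockwise
circle and $\mathsf y$ for a line. After each surgery, the components involved
are reoriented by the rules of \cite[\S6]{BS1}:
\begin{gather*}
\mathsf1\otimes\mathsf1\mapsto\mathsf1,\qquad
\mathsf1\otimes\mathsf x\mapsto\mathsf x,\qquad
\mathsf1\otimes\mathsf y\mapsto\mathsf y,\qquad
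\mathsf x\otimes\mathsf x\mapsto0,\qquad
\mathsf x\otimes\mathsf y\mapsto0,\\
\mathsf1\mapsto\mathsf1\otimes\mathsf x+\mathsf x\otimes\mathsf1,\qquad
\mathsf x\mapsto\mathsf x\otimes\mathsf x,\qquad
\mathsf y\mapsto\mathsf x\otimes\mathsf y.
\end{gather*}
Finally $\mathsf y\otimes\mathsf y\mapsto\mathsf y\otimes\mathsf y$ if one line
propagates upwards and the other downwards, and
$\mathsf y\otimes\mathsf y\mapsto0$ otherwise. The module $V(\la)$ is the
quotient of $K(\delta)e_\la$ by the span of the $\ul\mu\al\ol\la$ with
$\al\neq\la$.

We identify the span of the orientations of $D$ with $A(D)/t$, by sending an
orientation to the product of the $x_C$ over its clockwise circles. In
particular $e_\la K(\delta)e_\mu=A_{\la\mu}/t$. Note that orientations now play
two roles: they index the monomials in $A(D)$, and they are the points at which
functions are evaluated.

\runin{Deformed surgery}
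Assume $\Om_{\la\mu}$ and $\Om_{\mu\nu}$ are non-empty. For each step above we
define a subset $Y_i\subseteq\Om(D_i)$ and a function $\eps_i\in A(D_i)$ which
vanishes outside it.

Let $Y_0:=\Om_{\la\mu}\times\Om_{\mu\nu}$. The non-propagating lines at either
end of an oriented diagram join an $\up$ to a $\down$, so they are nested.
Hence joining the rays closes some pairs of such lines into new circles, one
circle for each pair, and leaves the other non-propagating lines
non-propagating. The set $Y_0$ is where all the new circles are clockwise. Let
$\eps_0$ be $\prod2x_C$ on $Y_0$, the product being over the new circles, and
zero elsewhere. Thus $\eps_0=\prod(x_C+z_C)$, where $z_C$ is the value of $x_C$
on $Y_0$.

For $i\geq1$, let $Y_i$ consist of the orientations of $D_i$ whose labels also
orient $D_{i-1}$. Suppose $Y_i$ is non-empty. On $Y_i$, the functions $x_j$ at
the four ends of the cap and cup agree; call their common value $x$. There are
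four cases.
\begin{center}
\begin{tabular}{cllcc}
&before&after&$\eps_i$ on $Y_i$&change in $n$\\\hline
(a)&two components&one component&$1$&$-1$\\
(b)&one component&two components $C,C'$&$2x$&$+1$\\
(c)&two propagating lines&two non-propagating lines&$1$&$-1$\\
(d)&two non-propagating lines&two propagating lines&$2x$&$+1$
\end{tabular}
\end{center}
In (a) a circle is lost, and in (b) one is gained. To see that the list is
complete, note that a surgery on two distinct lines respects their orientations
exactly when their four ends point alternately inwards and outwards around the
boundary. The labels then force one $\up$ and one $\down$ at the bottom, and
likewise at the top, which is (c) or (d). In case (b), $Y_i$ is the set where
$x_C=x_{C'}$, and $\eps_i=x_C+x_{C'}$. In the other cases $Y_i=\Om(D_i)$, and in
(d) the function $\eps_i$ is the constant $\pm2t$.

A weight $\al\in\Om_{\la\mu\nu}$, placed on both number lines, is a point of
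every $Y_i$. These are the only labellings which lie in all the $Y_i$. Define
\[
c_{\la\mu\nu}(\al):=\eps_0(\al)\eps_1(\al)\cdots\eps_d(\al)\neq0
\qquad(\al\in\Om_{\la\mu\nu}).
\]

\begin{Lemma}\label{deform}
For $a\in A_{\la\mu}$ and $b\in A_{\mu\nu}$, let $a*b$ be the function on
$\Om_{\la\nu}$ equal to $c_{\la\mu\nu}ab$ on $\Om_{\la\mu\nu}$ and to zero
elsewhere. Then $a*b\in A_{\la\nu}$, and $*$ reduces modulo $t$ to the product
of $K(\delta)$. Moreover,
\begin{equation}\label{cocycle}
c_{\la\mu\nu}\,c_{\la\nu\pi}=c_{\la\mu\pi}\,c_{\mu\nu\pi}
\quad\text{on }\Om_{\la\mu\nu\pi}.
\end{equation}
\end{Lemma}

\begin{proof}
The product $*$ is the composite of the maps
\[
A_{\la\mu}\otimes A_{\mu\nu}\to A(D_0)\to\cdots\to A(D_d)
\]
which restrict to $Y_i$, multiply by $\eps_i$, and extend by zero. Modulo $t$,
the first map multiplies by the $x_C$ of the new circles, which are indeed
clockwise. In case (a) the map identifies two variables, or sets one equal to
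$\pm t\equiv0$. In case (b) it multiplies by $x_C+x_{C'}$, where the variable of
a line is $\pm t\equiv0$. In case (c) it is the identity. It reduces to zero in
case (d), and is zero when two lines meet with $Y_i$ empty. These are the rules
listed above. It also follows that the result does not depend on the order of
the surgeries, as the next formula shows directly.

Fix $\al\in\Om_{\la\mu\nu}$ and a sign. Define $n^\pm$ and $\df^\pm$ like $n$
and $\df$, counting only the components or cups on which $x_j(\al)=\pm t$. Then
$c_{\la\mu\nu}(\al)=(2t)^{N^+}(-2t)^{N^-}$, where
\[
2N^\pm=\df^\pm\mu+n^\pm(\ul\la\ol\nu)-n^\pm(\ul\la\ol\mu)-n^\pm(\ul\mu\ol\nu).
\]
Indeed, a new circle of $D_0$ replaces two non-propagating lines of its own
sign, so raises $n^\pm$ by $2$ and contributes one factor. A surgery of sign
$\pm$ either raises $n^\pm$ by $1$ and contributes one factor, or lowers it by
$1$ and contributes none. With this formula, the exponent of $\pm2t$ on either
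side of \eqref{cocycle} is half of
\[
\df^\pm\mu+\df^\pm\nu+n^\pm(\ul\la\ol\pi)
-n^\pm(\ul\la\ol\mu)-n^\pm(\ul\mu\ol\nu)-n^\pm(\ul\nu\ol\pi).\qedhere
\]
\end{proof}

\runin{Rigidity}
The next result takes the place of all calculations with signs.

\begin{Theorem}\label{rigid}
Suppose that units $\xi_{\la\mu\nu}\in A_{\la\mu\nu}$ satisfy the identity
\eqref{cocycle}. Then there are units $b_{\la\mu}\in A_{\la\mu}$ such that
$\xi_{\la\mu\nu}=b_{\la\mu}b_{\mu\nu}/b_{\la\nu}$ on $\Om_{\la\mu\nu}$.
\end{Theorem}

\begin{proof}
List $\La$ in order of increasing size. Suppose that every $\xi_{\la\mu\nu}$
equals $1$ at all the weights in its domain which precede $\al$. For each pair
with $\al\in\Om_{\la\mu}$, we shall find a unit $b_{\la\mu}$ which is $1$ at the
weights preceding $\al$ and satisfies
$b_{\la\mu}(\al)=\xi_{\al\la\mu}(\al)$. Put $b_{\la\mu}:=1$ for the other pairs.
The identity \eqref{cocycle} for $(\al,\la,\mu,\nu)$ then shows that
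$\xi_{\la\mu\nu}b_{\la\nu}/(b_{\la\mu}b_{\mu\nu})$ equals $1$ at $\al$ as well,
so we can continue with this new cocycle. Each pair $(\la,\mu)$ is affected only
at the finitely many steps $\al\in\Om_{\la\mu}$, so this proves the theorem.

Let $C_1,\dots,C_h$ be the anticlockwise circles of $\ul\la\al\ol\mu$, and put
\[
\chi:=\prod_{i=1}^h\bigl(x_{C_i}+x_{C_i}(\al)\bigr)\in A_{\la\mu}.
\]
If $\chi(\be)\neq0$, then $\be$ comes from $\al$ by reversing some clockwise
circles. A clockwise circle meets the number line in
$\up\down\cdots\up\down$, so reversing it increases the size. Hence $\chi$
vanishes at the weights preceding $\al$. As $\chi(\al)=\pm(2t)^h$, we may take
\[
b_{\la\mu}:=1+\bigl(\xi_{\al\la\mu}(\al)-1\bigr)\chi/\chi(\al),
\]
provided that $t^h$ divides $\xi_{\al\la\mu}(\al)-1$.

To check this, let $S_i$ be the smallest set of vertices which contains those
of $C_i$ and is closed under passing along cups of $\ul\al$, $\ul\la$ and
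$\ul\mu$. The closed disc bounded by $C_i$ meets the number line in intervals.
Each begins with a $\down$ and ends with an $\up$, and all these endpoints have
the same level. So the vertices of that level in the disc form a union of cups
of $\ul\al$. They also form a union of circles of $\ul\la\ol\mu$, by planarity.
Hence $S_i$ lies in the disc and meets no ray of the three cup diagrams. Two
distinct circles cannot each lie inside the other, so $S_1,\dots,S_h$ are
disjoint.

Reversing the labels on unions of the $S_i$ therefore produces an
$h$-dimensional cube inside $\Om_{\al\la\mu}$. On this cube each $x_j$ is
constant or one of the $x_{C_i}$. All its points other than $\al$ lie in
$\Om_\al$, so precede $\al$, and $\xi_{\al\la\mu}-1$ vanishes at them. By
Lemma~\ref{divide}, the value of this function at $\al$ is divisible by $t^h$.
\end{proof}

\section{Homomorphisms between words}\label{swords}

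We now attach an arc diagram to each word, and use it to determine the morphism
spaces of $\cD$.

\runin{The diagram of a word}
Let $w$ be a word with at least one path. The number of particles on each vertex
at each stage does not depend on the path. Suppose that a letter moves a
particle from a vertex holding $a$ particles to one holding $b$.
\begin{itemize}
\item If $(a,b)=(2,0)$, the letter is a {\em cup}. It creates two neighbouring
single vertices, labelled $\down\up$ or $\up\down$, and lowers $\rk$ by one.
\item If $(a,b)=(1,1)$, it is a {\em cap}. It can be applied exactly when the
two labels differ, and it raises $\rk$ by one.
\item If $(a,b)=(1,0)$ or $(2,1)$, it is a {\em shift}. It carries one label to
a neighbouring vertex and preserves $\rk$.
\end{itemize}
Draw a number line for each stage, from bottom to top. Connect consecutive ones
by the cup, cap or slanted segment just described, with vertical segments at the
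other single vertices. Call the result $D(w)$. The paths of type $w$ are
precisely the orientations of $D(w)$ with $\varnothing$ at the bottom, no
condition being imposed at the top.

By \eqref{level}, the level is again constant along each component. If $C$ is a
circle, choose a cap letter $E_i$ or $F_i$ on it. The kind of particle moved by
this letter determines the orientation of $C$. So Lemma~\ref{jm} gives
\begin{equation}\label{dot}
x_C=\pm\bigl(2(y-i)+t\bigr),
\end{equation}
where $y$ belongs to this letter and the sign is independent of the path. Thus
the function $x_C$, acting by a scalar on each $X_p$, is an endomorphism of $w$
in $\cD$.

The components reaching the top of $D(w)$ form the cup diagram $\ul\la$ of a
unique weight $\la$, the {\em top} of $w$. If $D(w)$ has $c$ circles, then
\begin{equation}\label{char}
w_Q\cong\bigoplus_{\al\in\Om_\la}X_\al^{\oplus2^c}.
\end{equation}
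By Lemma~\ref{indec}, {\em two words without circles and with the same top are
isomorphic}. There are $\rk\la$ more caps than cups among the letters of $w$.
Hence the number of lines with both ends at the bottom of $D(w)$ is
\[
\rho(\la):=\rk\la+\df\la.
\]

\begin{Lemma}\label{standard}
For each $\la\in\La$ there is a word $w_\la=uv$ with top $\la$ and no circles,
in which $u$ has exactly one path and $v$ consists of cups and shifts. The path
of $u$ ends at a weight $\kappa$ with $\rk\kappa=\rho(\la)$.
\end{Lemma}

\begin{proof}
If $\ul\la$ has a cup, take an innermost one, bring its ends together by shifts,
and remove it by a cap. The resulting weight $\la'$ has one cup fewer. By
induction we have $w_{\la'}$, and we append the reverse of these moves to it.

If $\ul\la$ has no cups, choose a path from $\varnothing$ to $\la$ which adds a
box at every step, and let $u$ be its type. A letter can add a box in at most
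one way. So $X_\la$ occurs once in $u_Q$, and any other constituent has smaller
size. By \eqref{char}, $u$ has top $\la$ and no circles. It has only one path
because $\Om_\la=\{\la\}$.
\end{proof}

\runin{Removing circles}
Fix the words $w_\la$ from now on. For a set $I$ of circles, write
$x_I:=\prod_{C\in I}x_C$.

\begin{Lemma}\label{deloop}
Let $w$ be a word with top $\la$. There is a morphism $\iota:w_\la\to w$ such
that the maps $x_I\iota$, for all sets $I$ of circles of $D(w)$, define an
isomorphism $\bigoplus_Iw_\la\to w$.
\end{Lemma}

\begin{proof}
The empty word is clear. Assume the result for $w$, and consider a word $wG$
with top $\la'$. After applying $G$ to the isomorphism for $w$, it is enough to
treat the word $w_\la G$; here we use that $y$ is natural. If $w_\la G$ has no
circle, then it is isomorphic to $M:=w_{\la'}$ and we are done.

Otherwise $G$ is a cap which closes a cup of $\ul\la$. The word $MG^*$ has top
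$\la$ and no circles, so $w_\la G\cong MG^*G$. This isomorphism respects the
variable $x$ of the new circle, by \eqref{dot}. With $\eta:=\eta_{G^*}$, we must
show that
\[
\theta:=(\eta,x\eta):M\oplus M\longrightarrow MG^*G
\]
is an isomorphism. The ring $\End(M)$ is commutative, as $M_Q$ is
multiplicity-free. On a constituent $X_\al$ of $M_Q$, the unit $\eta$ has two
components $f_\pm$, on which $x=\pm t$. By \eqref{unit}, the scalars
$d_\pm:=f_\pm^\dagger f_\pm$ have valuation $-1$. So $\theta^\dagger\theta$ acts
on $X_\al\oplus X_\al$ by the matrix
\[
\begin{pmatrix}d_++d_-&t(d_+-d_-)\\t(d_+-d_-)&t^2(d_++d_-)\end{pmatrix},
\]
whose determinant $4t^2d_+d_-$ is a unit of $R$. An element of $\End(M)$ whose
eigenvalues are units is invertible. Hence $\theta^\dagger\theta$ is invertible
and $\theta$ is a split monomorphism. Its complement is zero by \eqref{char}.
\end{proof}

\runin{Closed words}
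A word $W$ is {\em closed} if it has a path ending at $\varnothing$. We then
regard $D(W)$ as an arc diagram with $\varnothing$ at both ends, and abbreviate
$A(D(W))$ and $n(D(W))$ to $A(W)$ and $n(W)$. If $\la$ is the top of $W$, then
$\rk\la=0$. So $D(W)$ has $k(W):=\df\la$ non-propagating lines at each end. The
$R$-module
\[
H(W):=\Hom(\one,W)
\]
is an $A(W)$-module by \eqref{dot}. It carries the bilinear form
$\langle z,z'\rangle:=z^\dagger z'\in R$.

\begin{Theorem}\label{lattice}
Let $W$ be a closed word.
\begin{itemize}
\item[(1)] $H(W)$ is a free $A(W)$-module on one generator $g_W$.
\item[(2)] The form on $H(W)$ is $t^{k(W)}$ times a perfect pairing.
\item[(3)] The component of $g_W$ at each orientation of $D(W)$ has degree
$-n(W)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\la$ be the top of $W$, put $k:=k(W)$, and write $w_\la=uv$ as in
Lemma~\ref{standard}. Since $\varnothing\in\Om_\la$, the word $v^*$ has a path
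from $\varnothing$ to $\kappa$. It has no other path, being made of caps and
shifts. So $v^*\cong u$ by Lemma~\ref{indec}, and $w_\la\cong v^*v$. By
adjunction, $\Hom(\one,v^*v)\cong\End(v^*)=R$ is generated by $\eta_{v^*}$.
Therefore $\Hom(v^*v,\one)$ is generated by $\eta_{v^*}^\dagger$, and the
composite of these generators has valuation $\rk\kappa=k$ by \eqref{unit}.
Now (1) follows from Lemma~\ref{deloop}. So does (2), because the form is the
composition pairing $\Hom(W,\one)\times\Hom(\one,W)\to R$, transported by
$\dagger$.

For (3), let $g_p$ be the component of $g_W$ at $p$. By (1) and (2), the
functional
\[
a\mapsto t^{-k}\langle g_W,ag_W\rangle=\sum_pa(p)\,t^{-k}g_p^\dagger g_p
\]
generates the $A(W)$-module $\Hom_R(A(W),R)$. Another generator takes the
coefficient of the product of all the circle variables in $a$, and is given by
$a\mapsto\sum_pa(p)/\prod_C2x_C(p)$. The two differ by a unit of $A(W)$. Hence
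$\val(g_p^\dagger g_p)$ is $k$ minus the number of circles.
\end{proof}

For example, let $\delta=0$, so that $V\otimes V^*=E_0F_0$. The diagram of
$W=E_0F_0E_0F_0$ has one circle, and $k(W)=1$. The two Brauer diagrams which
span $H(W)$ have Gram matrix
$t\left(\begin{smallmatrix}t&1\\1&t\end{smallmatrix}\right)$, as (2) predicts.

\begin{Corollary}\label{hom}
If $\Om_{\la\mu}$ is empty then $\Hom(w_\mu,w_\la)=0$. Otherwise this space is a
free $A_{\la\mu}$-module on one generator $g_{\la\mu}$, where a function $a$ acts
on the $X_\al$-component by $a(\al)$. Moreover $w_\la\cong P_\la$.
\end{Corollary}

\begin{proof}
The first statement follows from \eqref{char}. For the second, use the
adjunction
\[
\Hom(w_\mu,w_\la)\xrightarrow{\ \sim\ }H(w_\la w_\mu^*),\qquad
f\mapsto\hat f:=(fw_\mu^*)\circ\eta_{w_\mu}.
\]
The diagram of $w_\la w_\mu^*$ is isotopic to $\ul\la\ol\mu$ together with
$\rho(\la)+\rho(\mu)$ extra non-propagating lines. The adjunction takes the
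$X_\al$-component to the component at the orientation $\al$. So
Theorem~\ref{lattice} applies, and we define $g_{\la\mu}$ by
$\hat g_{\la\mu}=g_{w_\la w_\mu^*}$.

Finally, $g_{\la\la}^2\in A_{\la\la}g_{\la\la}$ and no component of $g_{\la\la}$
vanishes, so $g_{\la\la}\in A_{\la\la}$. Thus $\End(w_\la)=A_{\la\la}$ is local
and $w_\la$ is indecomposable. Its largest constituent is $X_\la$.
\end{proof}

\section{Isomorphism theorem and Morita equivalence}\label{smain}

It remains to compare composition in $\cD$ with deformed surgery. We identify
$P_\la$ with $w_\la$ throughout.

\runin{Composition}
The component of $g_{\la\mu}g_{\mu\nu}$ at a weight outside $\Om_{\la\mu\nu}$ is
clearly zero. The other components are as follows.

\begin{Lemma}\label{compose}
If $\Om_{\la\mu\nu}$ is non-empty, there is a unit
$\xi_{\la\mu\nu}\in A_{\la\mu\nu}$ such that
\[
g_{\la\mu}g_{\mu\nu}=\xi_{\la\mu\nu}\,c_{\la\mu\nu}\,g_{\la\nu}
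\]
on the components indexed by $\Om_{\la\mu\nu}$.
\end{Lemma}

\begin{proof}
Write $w_\mu=uv$ as in Lemma~\ref{standard}, with $v=G_1\cdots G_m$. For
$0\leq j\leq m$ put
\[
v_j:=G_{j+1}\cdots G_m,\qquad W_j:=w_\la v_j^*v_jw_\nu^*.
\]
Up to isotopy and $\rho(\la)+\rho(\nu)$ extra non-propagating lines, $D(W_0)$ is
the diagram $D_0$ of \S\ref{sarc}. Passing from $W_{j-1}$ to $W_j$ deletes
$G_j^*G_j$. This is an isotopy if $G_j$ is a shift, and is the next surgery if
$G_j$ is a cup. We index the sets $Y_j$ and functions $\eps_j$ of \S\ref{sarc} by
these steps, taking $Y_j=\Om(D(W_j))$ and $\eps_j=1$ for a shift.

Let $f:u\to w_\la v^*$ be adjoint to $g_{\la\mu}:uv\to w_\la$, and set
\[
z:=(fvw_\nu^*)\circ\hat g_{\mu\nu}\in H(W_0).
\]
Let $\sigma_j:W_{j-1}\to W_j$ be given by the counit on $G_j^*G_j$. The triangle
identities show that $\sigma_m\cdots\sigma_1z$ is the image of
$g_{\la\mu}g_{\mu\nu}$ in $H(W_m)=H(w_\la w_\nu^*)$. By Theorem~\ref{lattice}(1),
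there are functions $\phi_j\in A(W_j)$ with
\[
z=\phi_0g_{W_0},\qquad \sigma_jg_{W_{j-1}}=\phi_jg_{W_j}\quad(j\geq1).
\]
We claim that each $\phi_j$ is $\eps_j$ times a unit of $A(W_j)$. It is enough to
show that $\eps_j$ divides $\phi_j$, and that the two have the same valuation on
$Y_j$.

First take $j=0$. The non-zero components of $z$ are those whose paths pass
through $\kappa$ between $v^*$ and $v$, that is, those in $Y_0$. So $\eps_0$
divides $\phi_0$ by Lemma~\ref{divide}. We have
$\hat g_{\la\mu}=(fu^*)\circ\eta_u$, and $\eta_u$ has degree $\rho(\mu)$. Hence
Theorem~\ref{lattice}(3) gives, on $Y_0$,
\begin{align*}
2\val\phi_0&=n(W_0)-n(w_\la w_\mu^*)-\rho(\mu)-n(w_\mu w_\nu^*)\\
&=n(D_0)-n(\ul\la\ol\mu)-n(\ul\mu\ol\nu).
\end{align*}
This is twice the number of new circles in $D_0$, which is $2\val\eps_0$.

Now take $j\geq1$. By \eqref{unit}, $\sigma_j$ has one non-zero component for
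each point of $Y_j$, and no others. These have degree $0$ if $G_j$ is a shift,
and then $\phi_j$ is a unit. They have degree $1$ if $G_j$ is a cup, and then
\[
2\val\phi_j=1+n(W_j)-n(W_{j-1})=2\val\eps_j\quad\text{on }Y_j
\]
by the table in \S\ref{sarc}. Divisibility by $\eps_j$ is vacuous in cases (a)
and (c), and follows from Lemma~\ref{divide} in case (b). In case (d) we have
$k(W_{j-1})=k(W_j)+1$. So for every $z'\in H(W_j)$, Theorem~\ref{lattice}(2)
gives
\[
\langle\sigma_jg_{W_{j-1}},z'\rangle
=\langle g_{W_{j-1}},\sigma_j^\dagger z'\rangle\in t^{k(W_j)+1}R.
\]
The form on $H(W_j)$ is $t^{k(W_j)}$ times a perfect one. Hence $t$ divides
$\phi_j$, as required since $\eps_j=\pm2t$. This proves the claim.

Finally, a weight $\al\in\Om_{\la\mu\nu}$ determines a point of each $Y_j$. The
$\al$-component of $g_{\la\mu}g_{\mu\nu}$ is $\prod_j\phi_j(\al)$ times that of
$g_{\la\nu}$. Each circle of $D(W_j)$ passes through a vertex of one of the two
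number lines labelled by $\al$. So the units of $A(W_j)$ restrict to units of
$A_{\la\mu\nu}$, and the lemma follows from the claim.
\end{proof}

\begin{Theorem}\label{iso}
The generators $g_{\la\mu}$ can be chosen so that $a\mapsto ag_{\la\mu}$ is an
isomorphism of algebras
\[
\Bigl(\bigoplus_{\la,\mu\in\La}A_{\la\mu},\ *\Bigr)\xrightarrow{\ \sim\ }
\bigoplus_{\la,\mu\in\La}\Hom(P_\mu,P_\la).
\]
In particular, the right hand side is isomorphic to $K(\delta)$ modulo $t$, with
the identity of $P_\la$ corresponding to $e_\la$.
\end{Theorem}

\begin{proof}
Composition is associative and no component of any $g_{\la\mu}$ vanishes. So the
functions $\xi_{\la\mu\nu}c_{\la\mu\nu}$ satisfy \eqref{cocycle}. By
Lemma~\ref{deform}, so do the $\xi_{\la\mu\nu}$. Take $b_{\la\mu}$ from
Theorem~\ref{rigid} and replace $g_{\la\mu}$ by $b_{\la\mu}^{-1}g_{\la\mu}$. Then
every $\xi_{\la\mu\nu}$ becomes $1$, and the result follows from
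Corollary~\ref{hom} and Lemma~\ref{deform}.
\end{proof}

Since idempotents lift over $R$, the category $\cD/t$ is Deligne's category with
parameter $\delta$. Thus we obtain the following.

\begin{Corollary}\label{deligne}
The $\C$-linear category
$\ul{\operatorname{Re}}\!\operatorname{p}(GL_\delta)$ is equivalent to the
category of finitely generated projective $K(\delta)$-modules.
\end{Corollary}

\runin{Cell modules}
Let $\la\in\La_{r,s}$ and $T':=T_{r',s'}$, where
$(r',s')=(|\la^\rL|,|\la^\rR|)$. Let $I$ be the quotient of $\Hom(T',T_{r,s})$ by
the span of the Brauer diagrams which join two vertices of $T'$. It is a free
right $R[\Sigma_{r'}\times\Sigma_{s'}]$-module. The cell module of
\cite[\S3]{CDDM} is
\[
C_{r,s}(\la)=(I/tI)\otimes_{\C[\Sigma_{r'}\times\Sigma_{s'}]}S(\la)
=I\pi_\la/tI\pi_\la.
\]
(In \cite{BS5} the diagrams are padded with $r-r'$ fixed horizontal strands,
which does not change the module.)

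For $M\in\cD$, let $\Delta_\la(M)$ be the image of the restriction map
\[
\Hom(P_\la,M)\longrightarrow\Hom(X_\la,M_Q).
\]
Then $\bar\Delta_\la:=\Delta_\la/t\Delta_\la$ is a linear functor from $\cD/t$ to
vector spaces.

\begin{Lemma}\label{cell}
We have $\bar\Delta_\la(T_{r,s})\cong C_{r,s}(\la)$ as $B_{r,s}(\delta)$-modules,
and $\bigoplus_{\mu\in\La}\bar\Delta_\la(P_\mu)\cong V(\la)$ as
$K(\delta)$-modules.
\end{Lemma}

\begin{proof}
Over $Q$, the diagrams discarded in forming $I$ span the sums of morphisms which
factor through $T_{r'-1,s'-1}$. By (G1), these are exactly the morphisms which
vanish on all the constituents of $T'$ of size $|\la|$. The only such constituent
of $P_\la$ is $X_\la$, and $I$ is torsion-free. So the maps from
$\Hom(P_\la,T_{r,s})=\Hom(T',T_{r,s})\pi_\la$ onto $I\pi_\la$ and onto
$\Delta_\la(T_{r,s})$ have the same kernel. This gives the first isomorphism.

By Theorem~\ref{iso}, $\bigoplus_\mu\bar\Delta_\la(P_\mu)$ is a quotient of
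$K(\delta)e_\la=\bigoplus_\mu A_{\mu\la}/t$. If $\la\notin\Om_\mu$, the whole of
$A_{\mu\la}/t$ is killed. If $\la\in\Om_\mu$, then $\Delta_\la(P_\mu)$ is the
quotient $R$ of $A_{\mu\la}$ given by evaluation at $\la$. So the kernel in
$A_{\mu\la}/t$ is spanned by the monomials other than $1$. The monomial $1$ is the
basis vector $\ul\mu\la\ol\la$, whose circles are all anticlockwise because its
caps are. In both cases the kernel is spanned by the $\ul\mu\al\ol\la$ with
$\al\neq\la$, as in the definition of $V(\la)$.
\end{proof}

\runin{Morita equivalence}
We can now deduce the theorem stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P:=\bigoplus_{\mu\in\dot\La_{r,s}}P_\mu$. By Lemma~\ref{indec}, the objects
$T_{r,s}$ and $P$ have the same indecomposable summands. Let $\mathcal A$ be the
full subcategory of $\cD/t$ consisting of finite direct sums of these. Evaluation
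at $T_{r,s}$ and evaluation at $P$ are equivalences from the category of linear
functors $\mathcal A\to\mathrm{Vec}$ to the categories of left modules over
\[
\End(T_{r,s})/t=B_{r,s}(\delta)\qquad\text{and}\qquad
\End(P)/t\cong K_{r,s}(\delta),
\]
respectively; the last isomorphism is from Theorem~\ref{iso}. So these algebras
are Morita equivalent.

By Lemma~\ref{cell}, the functor $\bar\Delta_\la$ evaluates to $C_{r,s}(\la)$ and
to $e_{r,s}V(\la)$, so these modules correspond for every $\la\in\La_{r,s}$. For
$\la\in\dot\La_{r,s}$, the module $e_{r,s}L(\la)$ is an irreducible quotient of
$e_{r,s}V(\la)$. It therefore corresponds to the head $D_{r,s}(\la)$ of
$C_{r,s}(\la)$.
\end{proof}

\end{document}
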